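\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title{Optimal Terminal Dimension Reduction for Time Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A terminal embedding of $n$ polygonal curves with $m$ vertices preserves, up to a factor $1\pm\eps$, the Fr\'echet distance from each of them to every query curve, and keeps the number of vertices of every curve. Munteanu, Russo, Saulpic and Schwiegelshohn obtained target dimension $O(\ell\eps^{-4}\log(nm))$ for queries with $\ell$ vertices. We show that $O(\eps^{-2}\log(nm))$ dimensions suffice, for queries of all lengths at once. We also prove a lower bound of $\Omega(\min\{d,n,\eps^{-2}\log(nm)\})$ for curves in $\R^d$, with no restriction on how small $\eps$ is. The lower bound is new even for points: for very small $\eps$, terminal embeddings need asymptotically more dimensions than the sharp Johnson--Lindenstrauss lemma. The upper bound rests on a Gaussian width estimate for quadratic forms along a path.

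\medskip\noindent\textbf{Keywords:} dimension reduction, terminal embeddings, time series, Fr\'echet distance, lower bounds
\end{abstract}

\section{Introduction}

A multivariate time series is naturally modelled as a polygonal curve in $\R^d$, and such curves are commonly compared under the Fr\'echet distance \cite{DKS16}. A Johnson--Lindenstrauss (JL) map into $O(\eps^{-2}\log(nm))$ dimensions preserves the distances among $n$ given curves with $m$ vertices \cite{PR25,ELM26}. In clustering and searching, however, the second curve is a center or a query, and it is not known when the map is chosen.

For point sets, \emph{terminal embeddings} \cite{EFN17,MMMR18} address this. Narayanan and Nelson \cite{NN19} showed that $O(\eps^{-2}\log n)$ dimensions preserve the distances from $n$ points to all of $\R^d$. Munteanu, Russo, Saulpic and Schwiegelshohn \cite{MRSS26} recently gave the first terminal embeddings for the Fr\'echet distance. Their target dimension for queries with $\ell$ vertices is $O(\ell\eps^{-4}\log(nm))$, and to our knowledge it has not been improved. It exceeds the JL bound by a factor $\ell\eps^{-2}$, which raises the following question.
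\begin{center}
\emph{Does preserving distances to all query curves cost more dimensions\\ than preserving distances to all query points?}
\end{center}
We show that it does not, up to a constant factor.

\subsection{Goals and Problem Setting}

The \emph{complexity} of a polygonal curve is its number of vertices, so a point is a curve of complexity one. We parameterize a curve $\tau$ with vertices $x_1,\dots,x_\ell$ on $[1,\ell]$, with $\tau(i)=x_i$ and linearly in between. The Fr\'echet distance is
\[
d_F(\sigma,\tau)=\inf_{\alpha,\beta}\max_{\lambda\in[0,1]}\|\sigma(\alpha(\lambda))-\tau(\beta(\lambda))\|,
\]
where $\alpha,\beta$ range over continuous non-decreasing surjections onto the two parameter intervals. Throughout, $P$ is a set of $n$ curves in $\R^d$ of complexity at most $m$, and $X\subset\R^d$ is the set of all points on these curves.

\begin{definition}\label{def:te}
An \emph{$\eps$-terminal embedding} of $P$ into $\R^t$ is a pair of maps, $f$ on $P$ and $g$ on all polygonal curves in $\R^d$. Both send each curve to a curve in $\R^t$ of the same complexity, and
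\[
d_F(f(\sigma),g(\tau))=(1\pm\eps)\,d_F(\sigma,\tau)\qquad\text{for all }\sigma\in P\text{ and all }\tau .
\]
\end{definition}

This is the guarantee established in \cite[Section 3]{MRSS26}, except that we place no bound on the complexity of $\tau$. As there, $g(\tau)$ may depend on the whole of $\tau$. Remark~\ref{rem:single} treats the variant in which one map $\R^d\to\R^t$ is applied pointwise to all curves.

\subsection{Our Results}

For a query $\tau$, let $\Delta(\tau)$ be the largest distance from a vertex of $\tau$ to $X$.

\begin{theorem}\label{thm:main}
Let $nm\ge2$ and $0<\eps<1$. Every $P$ has an $\eps$-terminal embedding with
\[
t\in O\big(\min\{d,\;nm,\;\eps^{-2}\log(nm)\}\big).
\]
The map $f$ is induced by a linear map $\R^d\to\R^t$, and for all $\tau$, all parameters $\lambda$ and all $p\in X$,
\begin{equation}\label{eq:pointwise}
\Big|\,\|f(p)-g(\tau)(\lambda)\|^2-\|p-\tau(\lambda)\|^2\Big|\le\eps\max\{\|p-\tau(\lambda)\|,\Delta(\tau)\}^2 .
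\end{equation}
\end{theorem}

\begin{theorem}\label{thm:lower}
There is $\eps_0>0$ such that for all $n,d\ge2$, $m\ge1$ and $0<\eps\le\eps_0$, some $P$ admits $\eps$-terminal embeddings only for
\[
t\in\Omega\big(\min\{d,\;n,\;\eps^{-2}\log(nm)\}\big).
\]
This holds even if all queries are single points.
\end{theorem}

The two bounds match unless $n$ is smaller than both $d$ and $\eps^{-2}\log(nm)$. In that case we do not determine the optimum for Definition~\ref{def:te} alone, and it can be smaller: for $n=1$, one dimension suffices. Among embeddings satisfying \eqref{eq:pointwise}, Theorem~\ref{thm:main} is optimal for all $n,m,d$ and $\eps\le\eps_0$. Indeed, for point queries \eqref{eq:pointwise} gives a terminal embedding of the $nm$ vertices, and Theorem~\ref{thm:lower} applies to those.

For $m=1$ and $d\ge n$, Theorem~\ref{thm:lower} shows that the bound $\min\{n,\eps^{-2}\log n\}$ of \cite{NN19} is tight for every $\eps\le\eps_0$. In contrast, Jain \cite{Jain26} proved that $O(\eps^{-2}\log(2+\eps^2n))$ dimensions suffice for the JL guarantee. So at $\eps^2=(\log n)/n$, the JL guarantee needs $O(n\log\log n/\log n)$ dimensions, while terminal embeddings need $\Omega(n)$.

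\begin{table}[h]
\centering\small\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|l|l|l}
\textsc{Reference}&\textsc{Input}&\textsc{Queries}&\textsc{Target Dimension}\\\hline\hline
\cite{PR25,ELM26}&curves&input curves only&$O(\eps^{-2}\log(nm))$\\
\cite{NN19}&points&all points&$O(\eps^{-2}\log n)$\\
\cite{MRSS26}&curves&all curves of complexity $\le\ell$&$O(\ell\eps^{-4}\log(nm))$\\\hline
Theorem~\ref{thm:main}&curves&all curves&$O(\eps^{-2}\log(nm))$\\
Theorem~\ref{thm:lower}&curves&all points&$\Omega(\min\{d,n,\eps^{-2}\log(nm)\})$
\end{tabular}
\caption{Comparison with previous work. Appendix~\ref{app:related} has further references.}
\end{table}

\subsection{Our Techniques}

\paragraph{From points to paths.}
The constructions for points \cite{MMMR18,NN19} write a query as a nearest terminal plus an offset $u$. By minimax they find $u'$ with $\|u'\|\le\|u\|$ and nearly the right inner products with the embedded input. One ancillary coordinate then restores the norm.

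The construction of \cite{MRSS26} acts linearly on the span of the whole query. It preserves every distance between the input and the query's lines multiplicatively, which is more than \eqref{eq:pointwise} asserts. We use the fact that the Fr\'echet distance is never below $\Delta(\tau)$, and apply the construction for points to all vertices of $\tau$ jointly. To control the edges, the $2\times2$ Gram matrix of \emph{consecutive} offsets must not grow by more than $\eps$. Two ancillary coordinates then suffice for the whole curve.

\paragraph{The width estimate.}
These constraints link all vertices in a chain, and solving them one after another accumulates error. We dualize the whole chain. The dual variable is a tridiagonal matrix $L$, and feasibility reduces to a bound on a Gaussian width (Proposition~\ref{prop:width}).

We split the corresponding quadratic form into groups of frequencies of $L$. Within one group the problem is local on the path, and Gaussian comparison applies. Adding up the groups would lose an unbounded factor. To avoid this, we bound each group by auxiliary vectors, chosen from high frequencies to low ones under a common exponential potential. The errors of different groups then add up in squares.

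\paragraph{Lower bounds.}
The dependence on $m$ follows from a packing argument in the manner of \cite{LN17,AK17}. For very small $\eps$ we use instead that a terminal embedding is nearly linear on sparse queries, and we test a random sparse query against Riesz products.

\section{Preliminaries}

We write $C,c$ for positive absolute constants that may change from line to line. The norm $\|\cdot\|$ is Euclidean for vectors and spectral for matrices. For matrices, $\ip\cdot\cdot$ and $\|\cdot\|_F$ are the Frobenius inner product and norm. The Gram matrix of $x,x'$ is $\Gamma(x,x')$, and $h_\cC(v)=\max_{\xi\in\cC}\ip\xi v$. \emph{Measure} means standard Gaussian measure.

Let $T=-T$ be a finite spanning subset of the unit ball of $\R^d$, and let $K$ be its convex hull. We write $\|x\|_K$ for the norm with unit ball $K$, and $\|x\|_*=\max_{a\in T}\ip ax$ for its dual. Thus $\|x\|_*\le\|x\|\le\|x\|_K$.

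For a \emph{sequence} $x=(x_s)_{s\in[N]}$ of vectors, $\|x\|$, $\|x\|_K$ and $\|x\|_*$ denote the $\ell_2$-sums of the norms of its entries, and $\ip xv=\sum_s\ip{x_s}{v_s}$. We call the indices $s$ \emph{sites}. Matrices on $\R^d$ act on each entry, and matrices indexed by sites act by $(Lx)_s=\sum_{s'}L_{ss'}x_{s'}$. If $L$ is entrywise nonnegative, it increases each of the three norms by a factor of at most $\|L\|$.

We use Sion's minimax theorem \cite{Sion58} and the following facts. For the first three, see \cite{Led01,Ver18}.
\begin{itemize}
\item \emph{Sudakov--Fernique.} If centered Gaussian processes satisfy $\E(U_i-U_j)^2\le\E(V_i-V_j)^2$ for all $i,j$, then $\E\sup U_i\le\E\sup V_i$. In particular, a standard Gaussian $r\times d$ matrix has expected norm at most $\sqrt r+\sqrt d$.
\item \emph{Concentration.} A standard Gaussian vector is within distance $\sqrt{2u}$ of a given set of measure at least $1/2$ with probability at least $1-e^{-u}$. A $\lambda$-Lipschitz function of it exceeds its mean by more than $\lambda\sqrt{2u}$ with probability at most $e^{-u}$, and its mean and median differ by $O(\lambda)$.
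\item \emph{Maurey's lemma.} Every subset of $RK$ contains an $\eta$-net of size at most $|T|^{\lceil4R^2/\eta^2\rceil}$.
\item \emph{Araki--Yamagami \cite{AY81}.} $\|(WW^T)^{1/2}-(W'W'^T)^{1/2}\|_F\le\sqrt2\,\|W-W'\|_F$.
\end{itemize}

\section{Terminal Embeddings for Polygonal Curves}

The following estimate is the core of the paper. It is proved in Appendix~\ref{app:width}.

\begin{proposition}\label{prop:width}
Let $T,K$ be as above, with $|T|\le N$ and $d\le N$. Let $\cZ$ be the set of matrices $\sum_{s,s'}L_{ss'}y_sy_{s'}^T$, where $L$ is a symmetric tridiagonal $N\times N$ matrix with $0\preceq L\preceq I$, and $y$ is a sequence with $\|y\|\le1$ and $\|Ly\|_K\le1$. For a standard Gaussian $d\times d$ matrix $G$,
\[
\E\sup_{Z\in\cZ}\ip GZ\le C\sqrt{\log N}.
\]
\end{proposition}

Call a linear map $S$ \emph{$\delta$-faithful} on a set $T$ if $|\|Sa\|^2-\|a\|^2|\le\delta$ for all $a\in T$, and for all $u_1,\dots,u_\ell$ in the unit ball, with $\ell\ge2$ arbitrary, there are $u_1',\dots,u'_\ell$ such that
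\begin{align}
|\ip{u_i'}{Sa}-\ip{u_i}a|&\le\delta&&(i\le\ell,\ a\in T),\label{eq:ip}\\
\Gamma(u_i',u_{i+1}')&\preceq\Gamma(u_i,u_{i+1})+\delta I_2&&(i<\ell).\label{eq:gram}
\end{align}

\begin{lemma}\label{lem:halve}
Let $T$ be a set of at most $N$ vectors in the unit ball of $\R^{2r}$, where $N\ge2$ and $C\log N\le r\le N$. Then some $S\colon\R^{2r}\to\R^r$ is $O(\sqrt{(\log N)/r})$-faithful on $T$.
\end{lemma}

\begin{proof}
Add to $T$ a standard basis and all negatives, and replace $N$ by $6N$. Proposition~\ref{prop:width} now applies.

\emph{Choice of $S$.} Let $S,\tilde S$ be independent with i.i.d.\ $N(0,1/r)$ entries, and put $E=I-S^TS$. The matrices $S_\pm=(\tilde S\pm S)/\sqrt2$ are independent copies of $S$. By Jensen's inequality and the symmetry of $Z$,
\[
\E\sup_{\cZ}|\ip EZ|\le\E\sup_\cZ|\ip{\tilde S^T\tilde S-S^TS}Z|=2\,\E\sup_\cZ|\ip{S_-}{S_+Z}|.
\]
Given $S_+$, the last process is Gaussian, with increments of standard deviation at most $\|S_+\|\|Z-Z'\|_F/\sqrt r$. Moreover $\E\|S_+\|\le3$ and $0\in\cZ$. By Sudakov--Fernique and Proposition~\ref{prop:width}, we can fix $S$ with
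\[
\sup_\cZ|\ip EZ|\le\eta:=C\sqrt{(\log N)/r}.
\]
Since $aa^T\in\cZ$ for $a\in T$, the condition on norms holds. Put $\kappa=8\eta\le1$. By scaling, for every tridiagonal $L$ with $0\preceq L\preceq4I$ and every $y$,
\begin{equation}\label{eq:key}
\ip{Ly}{Ey}\le\tfrac\kappa2\big(\|y\|^2+\|Ly\|_K^2\big).
\end{equation}

\emph{Sequences of length $N$.} Write $\|x\|_L^2=\ip{Lx}x$. Consider the pairs $(L,w)$ in which $L$ is a sum of positive semidefinite matrices supported on the blocks $\{i,i+1\}$, $w$ is a sequence, and $\tr L+\sum_s\|w_s\|_K\le1$. They form a compact convex set. The function
\[
\Phi(u';L,w)=\|u'\|_L^2-\|u\|_L^2+2\ip w{u-S^Tu'}
\]
is convex in $u'$ and linear in $(L,w)$. We show that $\inf_{u'}\Phi\le5\kappa$ for every $(L,w)$. By minimax, one $u'$ then has $\Phi\le6\kappa$ for all $(L,w)$. Taking for $L$ a single rank-one block, or for $w$ a single element of $T$, gives \eqref{eq:gram} and \eqref{eq:ip} with $\delta=6\kappa$.

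Fix $(L,w)$. Let $D$ be diagonal with $D_{ss}=L_{ss}+\|w_s\|_K+1/N$, so that $\|u\|_D^2\le\tr D\le2$. Put $L'=L+\kappa D$, $y=L'^{-1}w$ and $u'=Sy$. Using $\|u'\|_L\le\|u'\|_{L'}$ and completing the square,
\[
\Phi\le\ip{L'y}{Ey}-\|y-u\|_{L'}^2+\kappa\|u\|_D^2 .
\]
A positive semidefinite tridiagonal matrix is at most twice its diagonal, because negating its off-diagonal entries preserves its spectrum. Hence $D^{-1/2}L'D^{-1/2}\preceq4I$. Apply \eqref{eq:key} to this matrix and to $D^{1/2}y$. Since $\|D^{-1/2}w\|_K\le1$, we obtain $\ip{L'y}{Ey}\le\frac\kappa2(\|y\|_D^2+1)$. Also
\[
\|y-u\|_{L'}^2\ge\kappa\|y-u\|_D^2\ge\tfrac\kappa2\|y\|_D^2-\kappa\|u\|_D^2.
\]
Together, $\Phi\le\kappa/2+2\kappa\|u\|_D^2\le5\kappa$.

\emph{Other lengths.} Pad a shorter sequence by repeating its last vector. Cut a longer sequence after every $N$th vector, solve the pieces separately, and average the solutions over the $N$ possible offsets of the cuts. Conditions \eqref{eq:ip} and \eqref{eq:gram} are convex in $u'$. A pair $(i,i+1)$ is separated for only one offset, and there its Gram matrix is $O(1)$. So $\delta$ grows by $O(1/N)\le O(\eta)$.
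\end{proof}

We now halve the dimension repeatedly, as in \cite{Jain26}.

\begin{corollary}\label{cor:faithful}
For $N\ge2$ and $0<\delta<1$, every set $T$ of at most $N$ unit vectors has a $\delta$-faithful map into $O(\min\{\dim\operatorname{span}T,\ \delta^{-2}\log N\})$ dimensions.
\end{corollary}

\begin{proof}
Orthogonal projection onto the span of $T$ is $0$-faithful, so assume that $T$ spans $\R^d$ and $d\le N$. Let $r_0=\lceil C_0\delta^{-2}\log N\rceil$. If $d\le r_0$ we are done. Otherwise pad $d$ to $2^kr_0\le2N$ and apply Lemma~\ref{lem:halve} $k$ times, each time to the current image of $T$. Errors add under composition. As long as all vectors have norm at most $2$, rescaling costs a factor $4$, and the total error is
\[
O\Big(\sum_{i\ge0}\sqrt{\tfrac{\log N}{2^ir_0}}\Big)=O(\delta/\sqrt{C_0}).
\]
For large $C_0$ this is at most $\delta$, which also keeps all norms below $2$.
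\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For each subspace spanned by at most six input vertices, put a $1/4$-net of its unit sphere into $T$. Then $|T|\le(9nm)^6$, and $T$ spans at most $\min\{d,nm\}$ dimensions. Let $S$ be given by Corollary~\ref{cor:faithful} with $\delta=\eps/18$. Append two ancillary coordinates and set $f(p)=(Sp,0)$.

Let $\tau$ have vertices $x_1,\dots,x_\ell$, and let $\Delta=\Delta(\tau)$. (If $\ell=1$, duplicate the vertex and discard the second image.) Write $x_i=p_i+\Delta u_i$, where $p_i\in X$ is nearest to $x_i$ and $\|u_i\|\le1$. Take $u_i'$ satisfying \eqref{eq:ip} and \eqref{eq:gram}. The matrices
\[
\Gamma(u_i,u_{i+1})+\delta I_2-\Gamma(u'_i,u'_{i+1})
\]
are positive semidefinite, and consecutive ones agree in their shared diagonal entry. So we can successively choose $z_1,\dots,z_\ell\in\R^2$ such that the $i$th matrix equals $\Gamma(z_i,z_{i+1})$. Let $g(\tau)$ have the vertices $(Sp_i+\Delta u_i',\ \Delta z_i)$.

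\paragraph{Error Guarantee.}
Fix $p\in X$ and a parameter $\lambda\in[i,i+1]$. Let $\bar p,\bar u,\bar u',\bar z$ be the corresponding convex combinations of the $i$th and $(i+1)$st terms, and put $b=\bar p-p$. Then
\[
\tau(\lambda)-p=b+\Delta\bar u,\qquad g(\tau)(\lambda)-f(p)=(Sb+\Delta\bar u',\ \Delta\bar z).
\]
The vector $b$ lies in the span of six input vertices. By the usual net argument,
\[
|\|Sb\|^2-\|b\|^2|\le2\delta\|b\|^2,\qquad|\ip{\bar u'}{Sb}-\ip{\bar u}b|\le2\delta\|b\|.
\]
By the choice of the $z_i$, we have $\|\bar u'\|^2+\|\bar z\|^2-\|\bar u\|^2\in[0,\delta]$. So the two squared distances differ by at most
\[
2\delta(\|b\|+\Delta)^2\le2\delta(\|\tau(\lambda)-p\|+2\Delta)^2,
\]
which gives \eqref{eq:pointwise}.

Now fix $\sigma\in P$ and any two reparameterizations. Let $R$ and $R'$ be the largest matched distances before and after embedding. Every vertex of $\tau$ is matched to a point of $X$, so $R\ge\Delta$. Hence \eqref{eq:pointwise} gives $R'^2=(1\pm\eps)R^2$. Taking infima completes the proof.
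\end{proof}

\begin{remark}[A single continuous map]\label{rem:single}
For a point $x\notin X$, write $g(x)=(v,z)$ and $\nu=\|g(x)\|^2$. Then $\nu\ge\|v\|^2$, and
\[
\nu-2\ip v{Sp}+\|Sp\|^2=(1\pm2\eps)\|x'-p\|^2
\]
for all $p\in X$ and all $x'$ in a neighborhood of $x$. These conditions are convex in $(v,\nu)$, so a partition of unity gives a continuous solution on $\R^d\setminus X$. Set $F(x)=(v,\sqrt{\nu-\|v\|^2})$ there, and $F(p)=(Sp,0)$ on $X$. Then $\|F(x)-F(p)\|=(1\pm2\eps)\|x-p\|$ for all $x\in\R^d$ and $p\in X$. So $F$ is continuous and $d_F(F\circ\sigma,F\circ\tau)=(1\pm2\eps)d_F(\sigma,\tau)$. Here $F\circ\tau$ need not be polygonal.
\end{remark}

\paragraph{Application to Coresets.}
Since $g$ preserves complexity, the preimage of a coreset of $f(P)$ is a coreset of $P$. Consider $(k,\ell,z)$-clustering with constant $z$. The bound $\tilde O(k\eps^{-1-z}d\ell\log m)$ of \cite{CDRSS25} becomes $\tilde O(k\eps^{-3-z}\ell\log m\log(nm))$. This is linear in $\ell$, and it is incomparable with the bound $\tilde O(k\eps^{-2-z}\ell^2\log^2m)$ of \cite{MRSS26}.

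\section{Lower Bounds}

We first treat points and very small $\eps$.

\begin{lemma}\label{lem:riesz}
Let $k$ be large and $k^{0.99}\le\eps^{-2}\le k$. If $\{0,e_1,\dots,e_k\}\subset\R^k$ has an $\eps$-terminal embedding into $\R^t$ with $t\le k/100$, then $t\ge c\eps^{-2}\log k$.
\end{lemma}

\begin{proof}
The claimed bound exceeds $2k^{0.98}$, so by padding we may assume $t\ge k^{0.98}$. Translate so that $f(0)=0$. Let $V$ have columns $f(e_i)$, and let $E=V^TV-I$. For $y\ne0$ put $y'=\|y\|\,g(y/\|y\|)$, and put $y'=0$ for $y=0$. Expanding squared distances gives
\[
\|y'\|^2\le(1+3\eps)\|y\|^2,\qquad\|V^Ty'-y\|_\infty\le C\eps\|y\|,\qquad|E_{il}|\le C\eps.
\]
Hence $\xi=Vy-y'$ satisfies, for every $z\in\R^k$,
\begin{equation}\label{eq:nearlin}
\|\xi\|^2\le\ip y{Ey}+C\eps\|y\|\|y\|_1,\qquad\ip z{Ey}\le\|Vz\|\|\xi\|+C\eps\|z\|_1\|y\|.
\end{equation}
Let $p=k^{-0.4}$ and $s=pk$. Choose the $y_l$ independently, equal to $1$ or $-1$ with probability $p/2$ each and to $0$ otherwise. Then $\E\|\xi\|^2\le C\eps s^{3/2}$.

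\emph{Test directions.} Let $\Pi$ be the orthogonal projection onto the row space of $V$, and let $J=\{i:\Pi_{ii}\le2t/k\}$. Then $|J|\ge k/2$. Let $B$ consist of the entries of $\Pi$ that exceed $k^{-1/4}$ in absolute value. It is symmetric, and its rows have $\ell_1$-norm at most $k^{1/4}$. Let $a_i$ be the $i$th row of $\Pi-B$.

We have $(E\Pi)_{ii}=\|f(e_i)\|^2-\Pi_{ii}$ and $|(EB)_{ii}|\le C\eps k^{1/4}$. So for $i\in J$,
\[
\ip{Ee_i}{a_i}\ge1/2,\qquad\|a_i\|^2\le2t/k.
\]
In $(\Pi-B)^2=\Pi-\Pi B-B\Pi+B^2$, the first three terms have Frobenius norm at most $\sqrt t$, and the absolute values of the entries of $B^2$ sum to at most $k^{3/2}$. Therefore $\sum_{i,i'}|\ip{a_i}{a_{i'}}|\le4k^{3/2}$.

\emph{Riesz products.} Let $\lambda^2=k\log k/(40pt)$, so that $|\lambda a_{il}|\le1$. Put $z_i=0$ for $i\notin J$, and for $i\in J$,
\[
z_i=\tfrac12\Big(\prod_l(1+\lambda a_{il}y_l)-\prod_l(1-\lambda a_{il}y_l)\Big).
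\]
Both products are nonnegative and have mean $1$ given the support of $y$. Also $\E z_iy_l=p\lambda a_{il}$. Thus
\[
\E\|z\|_1\|y\|\le k\sqrt s,\qquad\E\ip z{Ey}\ge p\lambda k/4\ge ck\sqrt{s(\log k)/t}.
\]
For $i,i'\in J$ put $x_l=p\lambda^2a_{il}a_{i'l}$. Then $|x_l|\le p$, $\sum_l|x_l|\le(\log k)/20$, and
\[
\E z_iz_{i'}=\tfrac12\Big(\prod_l(1+x_l)-\prod_l(1-x_l)\Big).
\]
Both products are at most $k^{0.05}$, and their logarithms differ by at most $2|\sum_l x_l|+C\sum_l|x_l|^3$. So
\[
|\E z_iz_{i'}|\le k^{0.05}\big(p\lambda^2|\ip{a_i}{a_{i'}}|+Cp^2\log k\big).
\]
Since $p\lambda^2\le k^{0.02}\log k$, these terms sum to at most $k^{1.6}$. Hence $\E\|Vz\|^2\le k^{1.05}+C\eps k^{1.6}\le C\eps k^{1.6}$, and
\[
\E\|Vz\|\|\xi\|\le C\eps k^{0.8}s^{3/4}\le C\eps k\sqrt s.
\]
Taking expectations in \eqref{eq:nearlin} gives $\sqrt{(\log k)/t}\le C\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
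We may assume that the claimed minimum exceeds a large constant. Our examples can be completed to $n$ curves arbitrarily.

\emph{Case $m\le n$.} We use points. On $P$ we must have $g=f$, so $f$ has distortion at most $1+3\eps$. By \cite{LN17,AK17} (in the form stated in \cite{Jain26}), some $n$ points in $\R^d$ require
\[
t\ge c\min\{k,\ \eps^{-2}\log(2+\eps^2n)\},\qquad k=\min\{d,n-1\}.
\]
This suffices if $\eps^{-2}\le n^{0.99}$ or $\eps^{-2}\ge k$. Otherwise $n^{0.99}<\eps^{-2}<k$, and Lemma~\ref{lem:riesz} gives $t\ge c\min\{k,\eps^{-2}\log n\}$.

\emph{Case $m>n$.} Let $\mu=\min\{d,n,\eps^{-2}\log m\}$. For a small constant $c_1$, put
\[
b=\min\{\lfloor\log_2m\rfloor,\lfloor c_1\mu\rfloor\},\qquad k=\lfloor c_1\mu/b\rfloor.
\]
Then $c_1\mu/2\le kb\le c_1\mu$ and $k\le2^{b+1}$. Moreover $\eps\sqrt k$ is as small as we wish if $c_1$ and $\eps_0$ are small.

Take $k$ orthogonal subspaces of $\R^d$ of dimension $Cb$. In the $i$th, take unit vectors $v_{i,\omega}$ for $\omega\in\{0,1\}^b$, with pairwise inner products at most $1/2$. Let $P$ consist of the point $0$ and, for $i\in[k]$ and $l\in[b]$, a curve $\sigma_{il}$ whose vertices are the $-v_{i,\omega}$ with $\omega_l=1$. Consider the $2^{kb}$ queries $q=k^{-1/2}\sum_iv_{i,\omega(i)}$.

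The Fr\'echet distance from a point to a curve is its distance to the farthest vertex. So $d_F(\sigma_{il},q)^2$ equals $2+2/\sqrt k$ if $\omega(i)_l=1$, and is at most $2+1/\sqrt k$ otherwise. Translate so that $f(0)=g(0)=0$. Then $\|g(q)\|^2=1\pm3\eps$. The images of the $\sigma_{il}$ have at most $2^{3b}$ vertices $a$ in total, each of norm at most $2$, and
\[
d_F(f(\sigma_{il}),g(q))^2=\|g(q)\|^2+\max_{a\text{ vertex of }f(\sigma_{il})}\big(\|a\|^2-2\ip a{g(q)}\big).
\]
Consequently, for distinct queries $q,q'$, some $a$ has $|\ip a{g(q)-g(q')}|\ge1/(4\sqrt k)$.

The body $\mathcal K=\{x\in\R^t:\|x\|\le2\sqrt t,\ |\ip ax|\le C\sqrt b\text{ for all }a\}$ has measure at least $1/2$. Its volume is therefore at least $c^t$ times that of the ball of radius $\sqrt t$. For $\lambda=c/\sqrt{kb}$, the sets $g(q)+\lambda\mathcal K$ are disjoint and lie in a ball of radius $2+2\lambda\sqrt t$. Comparing volumes gives $2^{kb/t}\le C(1+\sqrt{kb/t})$. Hence $t\ge ckb\ge c\mu$.
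\end{proof}

\appendix

\section{Further Related Work}\label{app:related}

\paragraph{Terminal Embeddings.}
The first construction had constant distortion \cite{EFN17}. Distortion $1+\eps$ was reached in $O(\eps^{-4}\log n)$ dimensions in \cite{MMMR18}, and in $O(\eps^{-2}\log n)$ dimensions in \cite{NN19}. Sublinear query time is studied in \cite{CN24}; we make no attempt to optimize running times or constants. Infinite terminal sets are treated in \cite{CIR24}, and continuity in \cite{BCHI24}. Remark~\ref{rem:single} is close to these two works, which do not map segments of a query to segments.

\paragraph{Dimension Reduction for Polygonal Curves.}
JL maps for curves were analyzed with an additive error in \cite{MMR19} and with a multiplicative error in \cite{PR25}. Embedding the subspaces spanned by a few vertices, as we do, is suggested in \cite{PR25} and developed in \cite{ELM26}.

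\paragraph{Gaussian Comparison.}
The Araki--Yamagami and Sudakov--Fernique inequalities, which we combine in Lemma~\ref{lem:block}, also appear together in \cite{CY26}, for a different problem.

\section{Omitted Proof of the Width Estimate}\label{app:width}

We prove Proposition~\ref{prop:width}. We may assume that $N$ is large. Put $\Lambda=\sqrt{\log N}$ and $A=(G+G^T)/2$. Call a pair $(L,y)$ as in the proposition \emph{admissible}, and write $w=Ly$ and $M=I-L$. The quantity to bound is $\ip GZ=\ip y{Aw}$.

Changing the signs of some $y_s$ and conjugating $L$ accordingly leaves $Z$ unchanged. So we assume that $M$ is entrywise nonnegative. Also $0\preceq M\preceq I$, and for $k\ge1$,
\begin{equation}\label{eq:smooth}
\|M^kw\|_K\le1,\qquad\|M^kw\|\le\|M^kL\|\le1/k .
\end{equation}
Since $\|Z\|_F\le\tr Z\le1$, the supremum is $1$-Lipschitz in $G$. It therefore suffices to bound it by $O(\Lambda)$ with probability $1/2$.

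\subsection{Comparison on a Block of Sites}

\begin{lemma}\label{lem:block}
Let $\cC_1,\dots,\cC_b\subset\R^d$ be compact symmetric convex sets of measure at least $1/2$. Let $H\ge b$ and $\pi_s(v)=h_{\cC_s}(v)+\sqrt H\|v\|$. With probability at least $1-2e^{-H}$, for all $x_s,v_s\in\R^d$ such that $\sum_sv_sx_s^T$ is symmetric and positive semidefinite,
\[
\Big|\sum_s\ip{x_s}{Av_s}\Big|\le C\sum_s\|x_s\|\,\pi_s(v_s).
\]
\end{lemma}

\begin{proof}
Normalize so that $\sum_s\|x_s\|\pi_s(v_s)\le1$, and put $Z=\sum_sv_sx_s^T$. Choose $\gamma_s\in\R^b$ with the same Gram matrix as the $x_s$, and put $W=\sum_sv_s\gamma_s^T$. Then $WW^T=ZZ^T$, so $Z=(WW^T)^{1/2}$. Let $G'$ be a standard Gaussian $d\times b$ matrix, and let $\pi_s^*$ be the norm dual to $\pi_s$. By Araki--Yamagami and Sudakov--Fernique,
\[
\E\sup\ip GZ\le\sqrt2\,\E\sup\ip{G'}W\le\sqrt2\,\E\max_s\max_{\|\gamma\|=1}\pi_s^*(G'\gamma).
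\]
We have $\pi_s^*(\xi)\le1+\dist(\xi,\cC_s)/\sqrt H$. At the cost of a factor $2$, restrict $\gamma$ to a $1/2$-net of size $5^b$. By concentration, the largest of the resulting $b5^b$ distances has expectation $O(\sqrt b)$. So $\E\sup\ip GZ=O(1)$. Finally $\|Z\|_F\le H^{-1/2}$, and concentration for $G$ and $-G$ gives the claim.
\end{proof}

For $b=1$, apply the lemma to the rank-one forms of $\lambda x\pm v/\lambda$ with $\lambda^2=\|v\|/\|x\|$, and subtract. On the same event, all $x,v\in\R^d$ satisfy
\begin{equation}\label{eq:polar}
|\ip x{Av}|\le C\big(\|x\|\pi_1(v)+\pi_1(x)\|v\|\big).
\end{equation}
The set $\{\xi:\|\xi\|_*\le2\Lambda\}$ has measure at least $1/2$. Use it with $H=\log N$. With probability at least $1-2/N$, all vectors, and hence all sequences, satisfy
\begin{equation}\label{eq:crude}
|\ip x{Av}|\le C\Lambda\big(\|x\|\|v\|_K+\|x\|_K\|v\|\big).
\end{equation}

\subsection{Levels and Safe Fields}

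Let $\rho_j=\lceil2^{1.1^j}\rceil$ and $j_0=30$, and let $j_1$ be the first index with $\rho_{j_1}\ge N$. The \emph{levels} are the $j$ with $j_0\le j<j_1$, and a \emph{node} is a pair $(j,s)$ of a level and a site. We have $2\rho_j\le\rho_{j+1}\le2\rho_j^{1.1}$.

Write $i\prec j$ if $i$ is a level, $i<j$ and $i\equiv j\pmod{73}$. Since $1.1^{73}>1000$, this implies $\rho_i\le2\rho_j^{0.001}$. A term at level $j$ is \emph{negligible} if it is $O(\Lambda\rho_j^{-0.01})$. Negligible terms sum to $O(\Lambda)$ over all levels.

A \emph{field} assigns a vector $\xi^j_s\in\R^d$ to every node. For $a\in T$ put
\[
q_j(s,a)=\prod_{i\prec j}\ \sum_{|s'-s|\le2\rho_i}\exp\big(\ip{\xi^i_{s'}}a^2/4\big).
\]
The \emph{safe set} $\cS^j_s$ consists of all $\zeta\in\R^d$ such that
\[
\sum_{a\in T}q_j(s',a)\,e^{\ip\zeta a^2/4}\le30\rho_j\sum_{a\in T}q_j(s',a)\qquad\text{whenever }|s'-s|\le2\rho_j .
\]
It is compact, symmetric and convex. For a standard Gaussian $\zeta$ we have $\E e^{\ip\zeta a^2/4}\le\sqrt2$, and there are at most $5\rho_j$ sites $s'$. So by Markov's inequality $\cS^j_s$ has measure at least $3/4$. The field is \emph{safe} if $\xi^j_s\in\cS^j_s$ at every node.

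The set $\cS^j_s$ depends only on the vectors at nodes $(i,s')$ with $i\prec j$ and $|s'-s|\le2\rho_j+2\rho_i$. The \emph{past} of $(j,s)$ consists of the nodes reached by iterating this relation. All of them have level $i\prec j$ and lie within distance $6\rho_j$ of $s$. So the past has $O(\rho_j^{1.01})$ nodes.

\begin{lemma}\label{lem:budget}
If $\xi$ is safe, then $\|\zeta\|_*\le C\Lambda$ for all $\zeta\in\cS^j_s$. Moreover, for all admissible $(L,y)$, all integers $0\le k_j\le2\rho_j$ and all weights $\alpha^j_s\ge0$,
\[
\sum_{j,s}\alpha^j_s\,\big|\ip{\xi^j_s}{(M^{k_j}w)_s}\big|\le C\Lambda\|\alpha\|,\qquad\text{where }\|\alpha\|^2=\sum_{j,s}(\alpha^j_s)^2 .
\]
\end{lemma}

\begin{proof}
Safety gives $\sum_aq_{j+73}(s,a)\le150\rho_j^2\sum_aq_j(s,a)$. All these sums are therefore at most $N\prod_j150\rho_j^2\le N^C$. Since $q_j\ge1$, the first claim follows. Taking logarithms and summing over the $73$ residue classes, we also get
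\[
\sum_j\max_{|s-s'|\le2\rho_j}\ip{\xi^j_s}a^2\le C\Lambda^2\qquad\text{for all sites }s'\text{ and all }a\in T.
\]
The matrix $M^{k_j}$ is symmetric and nonnegative, with bandwidth at most $2\rho_j$. By convexity, the sum in the lemma is at most
\[
\sum_{s'}\|w_{s'}\|_K\max_{a\in T}\sum_j(M^{k_j}\alpha^j)_{s'}\max_{|s-s'|\le2\rho_j}|\ip{\xi^j_s}a|.
\]
Apply Cauchy--Schwarz first in $j$ and then in $s'$, and use $\|M\|\le1$ and $\|w\|_K\le1$.
\end{proof}

\subsection{Rounding the Smoothed Sequences}

Put $v^j=M^{\rho_j}w$. We now round $v^j$ by a procedure that does not involve $G$. By Maurey's lemma, fix for each level a cover of $K$ by $\exp(O(\rho_j^4\log N))$ compact convex subsets of $K$ of diameter at most $\rho_j^{-2}$. Label each node $(j,s)$ with a member $U$ of this cover such that $v^j_s\in\|v^j_s\|_KU$.

We build a safe field in order of increasing level. At $(j,s)$, let $\cC^j_s$ be the safe set given by the vectors chosen so far. By minimax, there are $\xi^j_s\in\cC^j_s$ and $\hat u\in U$ with
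\[
h_{\cC^j_s}(\hat u)\le\ip{\xi^j_s}u\qquad\text{for all }u\in U.
\]
Choose them by a fixed rule that depends only on $\cC^j_s$ and $U$. Put $\hat v^j_s=\|v^j_s\|_K\,\hat u$ and $r^j=v^j-\hat v^j$. By \eqref{eq:smooth},
\begin{equation}\label{eq:round}
\|\hat v^j\|_K\le1,\qquad\|r^j\|_K\le2,\qquad\|r^j\|\le\rho_j^{-2},\qquad\|\hat v^j\|\le2\rho_j^{-1}.
\end{equation}
Since $h_{\cC^j_s}(\hat v^j_s)\le\ip{\xi^j_s}{v^j_s}$, Lemma~\ref{lem:budget} gives
\begin{equation}\label{eq:D}
\sum_{j,s}\alpha^j_s\,h_{\cC^j_s}(\hat v^j_s)\le C\Lambda\|\alpha\|\qquad\text{for all }\alpha\ge0 .
\end{equation}

The set $\cC^j_s$ is determined by the labels in the past of $(j,s)$. For an interval of $b$ sites, these pasts together contain $O((b+\rho_j)\rho_j^{0.01})$ nodes, each with $\exp(O(\rho_j^{0.004}\log N))$ possible labels. So, as $(L,y)$ varies, the tuple of sets $\cC^j_s$ on a given interval takes at most
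\begin{equation}\label{eq:count}
\exp\big(O((b+\rho_j)\rho_j^{0.02}\log N)\big)
\end{equation}
values. Put $b_j=\lceil\rho_j^{1.5}\rceil$ and $H_j=C_1\rho_j^{1.6}\log N$, with $C_1$ large. By a union bound, the following event $\mathcal E$ has probability at least $1-1/N$: the conclusion of Lemma~\ref{lem:block} holds with $H=H_j$ for every level $j$, every interval of at most $b_j$ sites, and every possible tuple on it.

\subsection{Replacing Gaussian Images by Safe Fields}

\begin{lemma}\label{lem:clean}
Fix $\beta\in\{0.8,1.1\}$. With probability $1-O(1/N)$ the following holds for all admissible $(L,y)$ and all sequences $x^j$ with
\[
\sum_j\|x^j\|^2=O(1),\qquad\|x^j\|_*=O(\rho_j^{-0.7}),\qquad\|x^j\|_K=O(\rho_j^\beta).
\]
There are weights $\alpha\ge0$ with $\|\alpha\|=O(1)$, and safe fields $\xi,\tilde\xi$ with $\xi^j_s,\tilde\xi^j_s\in\cC^j_s$, such that for every level $j$ and every sequence $v$,
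\[
\Big|\ip{x^j}{Av}-\sum_s\alpha^j_s\ip{\xi^j_s+\tilde\xi^j_s}{v_s}\Big|\le C\Lambda\big(\rho_j^{-0.01}\|v\|_K+\rho_j^{\beta+0.02}\|v\|\big).
\]
\end{lemma}

\begin{proof}
Put $\alpha^j_s=\|x^j_s\|+\rho_j^{0.6}\|x^j_s\|_*+\rho_j^{-\beta-0.01}\|x^j_s\|_K$. Then $\|\alpha\|=O(1)$, and $x^j_s$ is $\alpha^j_s$ times an element of
\[
\{\theta:\ \|\theta\|\le1,\ \|\theta\|_*\le\rho_j^{-0.6},\ \|\theta\|_K\le\rho_j^{\beta+0.01}\}.
\]
This set contains a $\rho_j^{-0.01}$-net $\Theta_j$ with $\log|\Theta_j|=O(\rho_j^{2\beta+0.04}\log N)$. By \eqref{eq:crude}, rounding to the net causes an error of the permitted size. So assume $x^j_s=\alpha^j_s\theta^j_s$ with $\theta^j_s\in\Theta_j$.

It suffices to find a safe field with $\xi^j_s\in\cC^j_s$ such that, at every node,
\begin{equation}\label{eq:split}
\tfrac12G\theta^j_s-\xi^j_s=\zeta+\zeta',\qquad\|\zeta\|_*\le C\Lambda\rho_j^{-0.01},\qquad\|\zeta'\|\le C\Lambda\rho_j^{\beta+0.02}.
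\end{equation}
The same argument for $G^T$ then gives $\tilde\xi$, and Cauchy--Schwarz in $s$ finishes the proof.

\emph{Construction.} Label the node $(j,s)$ with the pair $(\theta^j_s,\cC^j_s)$. We give the construction for every assignment of possible labels to nodes. Enlarge $\R^d$ by one coordinate vector $e^j_s$ per node, and extend $G$ to a matrix $\tilde G$ by independent Gaussian columns. Put $\tilde\theta^j_s=\theta^j_s+\rho_j^{-0.01}e^j_s$.

Fix a node $(j,s)$, and abbreviate $\rho=\rho_j$ and $\theta=\theta^j_s$. Let $F$ be the span of the vectors $\tilde\theta^i_{s'}$ in its past, and let $\theta^\perp$ be the component of $\tilde\theta^j_s$ orthogonal to $F$. Proceeding by increasing level, let $\cS^j_s$ be the safe set of the field under construction. Define $\xi^j_s$ as the point of $\cS^j_s\cap\cC^j_s$ nearest to $\frac12\tilde G\theta^\perp$. The resulting field is safe.

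\emph{The vector $\theta^\perp$ is close to $\theta$.} There are $O(\rho^{1.01})$ vectors $\tilde\theta^i_{s'}$ in the past. Each has inner product with $\tilde\theta^j_s$ of absolute value at most $\|\theta^i_{s'}\|_K\|\theta\|_*=O(\rho^{-0.598})$. Because of the new coordinates, the matrix with these columns has least singular value at least $c\rho^{-0.001}$. So the projection of $\tilde\theta^j_s$ onto $F$ has norm $O(\rho^{0.505-0.598+0.001})$. Hence $\|\theta-\theta^\perp\|=O(\rho^{-0.01})$.

\emph{Union bound.} Fix the labels of the node and of its past. By induction, $\cS^j_s$ is a function of the restriction of $\tilde G$ to $F$. It is thus independent of $\frac12\tilde G\theta^\perp$, which is a standard Gaussian vector times a factor at most $1$. The set $\cS^j_s\cap\cC^j_s$ is convex, contains $0$, and has measure at least $1/2$. So with probability at least $1-2e^{-u}$, both of the following hold:
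\begin{itemize}
\item $\|\frac12\tilde G\theta^\perp-\xi^j_s\|\le\sqrt{2u}$;
\item $\tilde G(\theta-\theta^\perp)$ is within distance $C\sqrt u$ of $\{\zeta:\|\zeta\|_*\le C\Lambda\rho^{-0.01}\}$.
\end{itemize}
By \eqref{eq:count} with $b=1$, the node has $\exp(O(\rho^{2\beta+0.04}\log N))$ possible labels. Its whole past has $\exp(O(\rho^{1.02}\log N))$ possible labelings. Taking $u=C\rho^{2\beta+0.04}\log N$ allows a union bound over all nodes and labelings, and gives \eqref{eq:split}.
\end{proof}

\subsection{Putting Everything Together}

With probability at least $1/2$, all of the following hold: \eqref{eq:crude}, the event $\mathcal E$, Lemma~\ref{lem:clean} for both values of $\beta$, and $\|A\|\le3\sqrt N$. Assume that they do, and fix an admissible $(L,y)$. Put
\[
Q_j=\sum_{0\le k<2(\rho_{j+1}-\rho_j)}M^k,\qquad\psi_j=M^{\rho_j}-M^{2\rho_{j+1}-\rho_j},\qquad y^j=Q_jv^j=\psi_jy .
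\]
The matrix $Q_j$ is positive semidefinite and entrywise nonnegative. Its norm and bandwidth are $O(\rho_j^{1.1})$. Also
\begin{equation}\label{eq:LP}
0\preceq\psi_j^2\preceq\psi_j\preceq M^{\rho_j}-M^{\rho_{j+2}},\qquad\text{so}\qquad\sum_j\|y^j\|^2\le2 .
\end{equation}
With $k_1=2\rho_{j_1}$, we have
\[
\ip y{Aw}=\sum_{0\le k<k_1}\ip{M^kw}{Aw}+\ip y{AM^{k_1}w}.
\]
The last term is $O(1)$ by \eqref{eq:smooth}. The terms with $k<2\rho_{j_0}$ contribute $O(\Lambda)$ by \eqref{eq:crude}. The terms with $2\rho_j\le k<2\rho_{j+1}$ sum to
\[
\ip{Q_jv^j}{Av^j}=\ip{Q_j\hat v^j}{A\hat v^j}+2\ip{y^j}{Ar^j}-\ip{Q_jr^j}{Ar^j}.
\]
The third term is negligible by \eqref{eq:crude} and \eqref{eq:round}. It remains to sum the other two over $j$.

\paragraph{The Quadratic Terms.}
Cut the sites into consecutive intervals of length $b_j$, with a uniformly random offset. Let $Q_j^0$ be the block-diagonal part of $Q_j$, and put
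\[
z^j=Q_j^0\hat v^j,\qquad\tilde z^j=(Q_j-Q_j^0)\hat v^j.
\]
Only the entries of $\hat v^j$ within distance $O(\rho_j^{1.1})$ of a cut affect $\tilde z^j$. A given site is that close to a cut with probability $O(\rho_j^{-0.4})$. The matrix $Q_j-Q_j^0$ is nonnegative and entrywise at most $Q_j$. So by \eqref{eq:round}, for some offset,
\[
\|\tilde z^j\|=O(\rho_j^{1.1-0.2-1}),\qquad\|\tilde z^j\|_K=O(\rho_j^{1.1-0.2}).
\]
Then $\ip{\tilde z^j}{A\hat v^j}$ is negligible by \eqref{eq:crude}. Moreover $z^j=y^j-Q_jr^j-\tilde z^j$, so $\sum_j\|z^j\|^2=O(1)$.

On each interval, $\sum_s\hat v^j_s(z^j_s)^T$ is symmetric and positive semidefinite. Hence $\mathcal E$ gives
\[
|\ip{z^j}{A\hat v^j}|\le C\sum_s\|z^j_s\|\,h_{\cC^j_s}(\hat v^j_s)+C\sqrt{H_j}\,\|z^j\|\|\hat v^j\|.
\]
The last term is negligible. The first sums over $j$ to $O(\Lambda)$ by \eqref{eq:D}.

\paragraph{Splitting $y$.}
Let $p^j_s$ be the point nearest to $y_s$ in $\{x:\|x\|_*\le\rho_j^{-0.8}\|y_s\|\}$. Put $c^j=y-p^j$ and $\dot c^j=c^j-c^{j-1}$, with $c^{j_0-1}=0$. Optimality of $p^j_s$ gives
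\[
\rho_j^{-0.8}\|y_s\|\,\|c^j_s\|_K=\ip{c^j_s}{p^j_s}\le\|y_s\|^2.
\]
Since the convex sets are nested, we also have $\|\dot c^j\|^2\le\|c^j\|^2-\|c^{j-1}\|^2$, and $\|c^j\|\le\|y\|$. Therefore
\begin{equation}\label{eq:c}
\|c^j\|_K\le\rho_j^{0.8},\qquad\|p^j\|_*\le\rho_j^{-0.8},\qquad\|\dot c^j\|_*=O(\rho_j^{-0.7}),\qquad\sum_j\|\dot c^j\|^2\le1 .
\end{equation}
We claim that
\begin{equation}\label{eq:sq}
\sum_j\|\psi_jc^j\|^2=O(1),\qquad\sum_j\|\psi_jp^j\|^2=O(1).
\end{equation}
By \eqref{eq:LP} and telescoping, the first sum is at most $\sum_{i,i'}\ip{\dot c^i}{R_{\max(i,i')}\dot c^{i'}}$, where each $R_i$ is a signed sum of four powers of $M$. The terms with $|i-i'|\le2$ are at most $4\|\dot c^i\|\|\dot c^{i'}\|$ and sum to $O(1)$. A term with $i\le i'-3$ is at most
\[
4\|\dot c^i\|_K\|\dot c^{i'}\|_*=O(\rho_i^{0.8}\rho_{i'}^{-0.7})=O(\rho_{i'}^{-0.09}),
\]
so these terms, and the symmetric ones, also sum to $O(1)$. The second bound in \eqref{eq:sq} follows from $\psi_jp^j=y^j-\psi_jc^j$.

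\paragraph{The Cross Terms.}
We have
\[
\ip{y^j}{Ar^j}=\ip{\psi_jc^j}{Av^j}-\ip{\psi_jc^j}{A\hat v^j}+\ip{\psi_jp^j}{Ar^j},
\]
and we sum each of the three terms over $j$.

For the first, $\psi_jv^j=(M^{2\rho_j}-M^{2\rho_{j+1}})w$. Summation by parts gives
\[
\sum_j\ip{\psi_jc^j}{Av^j}=\sum_j\ip{\dot c^j}{AM^{2\rho_j}w}-\ip{c^{j_1-1}}{AM^{k_1}w}.
\]
The boundary term is $O(1)$. By \eqref{eq:c}, Lemma~\ref{lem:clean} applies to $x^j=\dot c^j$ with $\beta=0.8$. For $v=M^{2\rho_j}w$ its error is negligible by \eqref{eq:smooth}. Its main terms sum to $O(\Lambda)$ by Lemma~\ref{lem:budget}.

For the second, put $x^j=\psi_jc^j$, so that $\|x^j\|_K\le2\rho_j^{0.8}$. Lemma~\ref{lem:budget} gives $h_{\cC^j_s}\le C\Lambda\|\cdot\|_K$. By $\mathcal E$ for single sites and \eqref{eq:polar},
\[
|\ip{x^j}{A\hat v^j}|\le C\sum_s\|x^j_s\|\,h_{\cC^j_s}(\hat v^j_s)+C\big(\sqrt{H_j}\|x^j\|+\Lambda\|x^j\|_K\big)\|\hat v^j\|.
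\]
The last term is negligible. The first sums to $O(\Lambda)$ by \eqref{eq:D} and \eqref{eq:sq}.

For the third, put $x^j=\psi_jp^j=y^j-\psi_jc^j$. Then $\|x^j\|_*\le2\rho_j^{-0.8}$ and $\|x^j\|_K=O(\rho_j^{1.1})$. By \eqref{eq:sq}, Lemma~\ref{lem:clean} applies with $\beta=1.1$. For $v=r^j$ its error is negligible by \eqref{eq:round}. Since $\xi^j_s$ lies in the symmetric set $\cC^j_s$,
\[
\sum_{j,s}\alpha^j_s|\ip{\xi^j_s}{r^j_s}|\le\sum_{j,s}\alpha^j_s|\ip{\xi^j_s}{v^j_s}|+\sum_{j,s}\alpha^j_s\,h_{\cC^j_s}(\hat v^j_s)=O(\Lambda)
\]
by Lemma~\ref{lem:budget} and \eqref{eq:D}. The same holds for $\tilde\xi$.

Thus $\ip y{Aw}=O(\Lambda)$ for all admissible $(L,y)$, which proves Proposition~\ref{prop:width}.\qed

\end{document}
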